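\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\skipstat}{\mathsf{skip}}
\newcommand{\tail}{\mathsf{tail}}
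\newcommand{\head}{\mathsf{head}}
\newcommand{\act}{\mathsf{ACT}}
\newcommand{\inact}{\mathsf{INACT}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\wt}{\mathsf{wt}}
\DeclareMathOperator{\vol}{vol}

\title[Admissible cyclic orders and flow polytopes]{Admissible cyclic orders, colored descents,\\ and $h^*$-polynomials of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip expressed the volume of the flow polytope of a spinal graph $G$ as the number of upper, or of lower, $G$-cyclic orders. They showed that descents of these orders give the $h^*$-polynomial when $G$ is non-nested, and conjectured that they bound it in dominance order in general.

We define a new family of cyclic orders whose descent polynomial equals the $h^*$-polynomial for every spinal graph. Using colored permutations, we extend this formula to every acyclic graph and every integer net flow with a single negative entry. This covers the whole range of the Lidskii formulas, and in particular the Tesler polytopes.

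We also disprove the conjecture. Each of its two inequalities fails for some simple spinal graph, and so does the inequality it implies between the upper and lower orders.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{A motivating question on \texorpdfstring{$h^*$}{h*}-polynomials}
Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip \cite[Section~8.4]{GHMY} ask for a combinatorial formula for the $h^*$-polynomial of the flow polytope $\F_G(\ba)$ of an acyclic graph $G$ with net flow $\ba$. Here the $h^*$-polynomial of a $d$-dimensional integral polytope $\mathcal{P}\subset\RR^m$ is defined by
\[
\sum_{t\ge0}|t\mathcal{P}\cap\ZZ^m|\,z^t=\frac{h^*_{\mathcal{P}}(z)}{(1-z)^{d+1}},
\]
and $h^*_{\mathcal{P}}(1)$ is the normalized volume $\vol\mathcal{P}$. We write $\F_G$ when $\ba=(1,0,\dots,0,-1)$.

Their question arose from the study of \emph{spinal graphs}, which are the acyclic graphs with a Hamiltonian path. The flow polytopes of these graphs are integrally equivalent to the polytopes
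\[
\B_{M,\bb}=\{\bff\in\RR^d_{\ge0}\mid M\bff\le\bb\}
\]
of column-convex $\{0,1\}$-matrices $M$. The volume theorem \cite[Theorem~4.8]{GHMY} says that $\vol\F_G$ is the cardinality of each of two sets of total cyclic orders on $\{0,1,\dots,d\}$, the \emph{upper} and the \emph{lower $G$-cyclic orders}.

Let $\des(\gamma)$ be the number of descents of the permutation that follows $0$ in a total cyclic order $\gamma$, and let $P^\uparrow_G(z)$ and $P^\downarrow_G(z)$ enumerate the two sets by $\des$. When $G$ is non-nested, both polynomials equal $h^*_{\F_G}(z)$ \cite[Theorem~7.4]{GHMY}, as a consequence of a theorem of Ayyer, Josuat-Verg\`es, and Ramassamy \cite{AJR} on consecutive coordinate polytopes. For other spinal graphs this equality can fail.

\subsection{Admissible cyclic orders}
In Section~\ref{sec:admissible} we define a third set $\A^\circ_G$ of total cyclic orders, which we call \emph{admissible}. It refines the volume theorem to the $h^*$-polynomial with no condition on nesting.

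\begin{restatable*}{corollary}{unitcor}\label{cor:unit}
For every spinal graph $G$,
\[
h^*_{\F_G}(z)=\sum_{\gamma\in\A^\circ_G}z^{\des(\gamma)}.
\]
\end{restatable*}

When $G$ is non-nested, $\A^\circ_G$ is the set of cyclic extensions used in \cite{AJR,GHMY}; see Proposition~\ref{prop:nonnested}. The proof adapts the transfer map of \cite{AJR}, which wraps the partial sums of the coordinates around a circle. In our version each edge occupies a part of the circle until it ends, and later edges pass over the occupied parts without counting them. The picture of flow being captured and released is taken from \cite[Remark~4.6]{GHMY}.

\subsection{General net flows and colored permutations}
Call an integer net flow $\ba=(a_1,\dots,a_n,-\sum_i a_i)$ \emph{nonnegative} if $a_1,\dots,a_n\ge0$. These are the net flows to which the Lidskii formulas of Baldoni and Vergne \cite{BV} apply. For them, admissible cyclic orders are replaced by a set $\A^\circ_G(\ba)$ of colored permutations, and descents are those of Steingr\'imsson \cite{Ste}.

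\begin{restatable*}{theorem}{spinalthm}\label{thm:spinal}
Let $G$ be a spinal graph and let $\ba$ be a nonnegative net flow with $a_1>0$. Then
\[
h^*_{\F_G(\ba)}(z)=\sum_{(\pi,c)\in\A^\circ_G(\ba)}z^{\des(\pi,c)}.
\]
\end{restatable*}

This applies to all four examples named in \cite[Section~8.4]{GHMY}: the Chan--Robbins--Yuen, Tesler, caracol, and Pitman--Stanley polytopes. In Section~\ref{sec:general} we remove the Hamiltonian path as well. We attach to $G$ a total order $\prec$ on the letters and colors, and a set $\mathcal{R}_G(\ba)$ of \emph{routed} colored permutations.

\begin{restatable*}{theorem}{generalthm}\label{thm:general}
Let $G$ be an acyclic graph on $[n+1]$ and let $\ba$ be a nonnegative net flow. Suppose that each vertex $i\le n$ has an outgoing edge, and that it has an incoming edge if $a_i=0$. Then
\[
h^*_{\F_G(\ba)}(z)=\sum_{(\pi,c)\in\mathcal{R}_G(\ba)}z^{\des_\prec(\pi,c)}.
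\]
\end{restatable*}

The assumption on the vertices loses no generality. If $\F_G(\ba)$ is nonempty, it holds after deleting the edges that vanish in every flow and then the isolated vertices $i\le n$.

The closest earlier result is due to Gonz\'alez D'Le\'on, Hanusa, and Yip \cite{GHY}. For the unit net flow they shell the triangulations of Danilov, Karzanov, and Koshevoy \cite{DKK} and express $h^*_{\F_G}$ by a descent statistic on \emph{permutation flows}; see also \cite{FCB}. They also triangulate $\F_G(\ba)$ for nonnegative $\ba$, and Berggren \cite{Ber} does so for all $\ba$. Beyond the unit net flow, Avila, Ferroni, and Morales \cite{AFM} give the $h^*$-polynomial of the Pitman--Stanley polytope in terms of parking functions, and Yan \cite{Yan} gives it in terms of colored words. We know of no earlier descent formula for general graphs and nonnegative net flows. For the unit net flow, what is new in Corollary~\ref{cor:unit} is that it keeps the cyclic orders and the ordinary descents of \cite{AJR,GHMY}.

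\subsection{The dominance conjecture}
Write $\sum_i p_iz^i\lhd\sum_i q_iz^i$ if $p_0+\dots+p_k\le q_0+\dots+q_k$ for all $k$. It is conjectured in \cite[Conjecture~7.6]{GHMY} that every spinal graph satisfies
\begin{equation}\label{eq:conj}
P^\downarrow_G(z)\lhd h^*_{\F_G}(z)\lhd P^\uparrow_G(z).
\end{equation}
The conjecture was checked there for simple graphs with at most seven vertices, and it is restated as open in \cite{GHY}. In Section~\ref{sec:counter} we show that none of the three comparisons in \eqref{eq:conj} holds in general.

\begin{restatable*}{theorem}{counterthm}\label{thm:counter}
Each of the relations
\[
P^\downarrow_G\lhd h^*_{\F_G},\qquad P^\downarrow_G\lhd P^\uparrow_G,\qquad h^*_{\F_G}\lhd P^\uparrow_G
\]
fails for some simple spinal graph $G$. The first fails for a simple graph on eight vertices.
\end{restatable*}

Net flows with several positive and several negative entries are not covered by our formulas. We discuss them in Section~\ref{sec:further}.

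\section{Spinal graphs and standardization}\label{sec:prelim}

\subsection{The polytope of a spinal graph}
Graphs have vertex set $[n+1]=\{1,\dots,n+1\}$ and may have multiple edges. Every edge $e$ satisfies $\tail(e)<\head(e)$. The polytope $\F_G(\ba)$ consists of the nonnegative real functions on the edges for which outflow minus inflow equals $a_i$ at each vertex $i$. We always write $b_i=a_1+\dots+a_i$ and $\bb=(b_1,\dots,b_n)$.

\begin{definition}[\cite{GHMY}]
A graph is \emph{spinal} if it has an edge $x_i=(i,i+1)$ for each $i\in[n]$. The $x_i$ are its \emph{slack} edges. The other edges $y_1,\dots,y_d$ are \emph{non-slack}, and are numbered in lexicographic order of their pairs $(\tail,\head)$. For $j\in[d]$, the sets of indices that are \emph{inactive} and \emph{active} at $j$ are
\[
\inact(j)=\{k\in[j]\mid \head(y_k)>\tail(y_j)\},\qquad \act(j)=\{0,1,\dots,j\}\setminus\inact(j).
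\]
\end{definition}

Let $M$ be the $n\times d$ matrix with $M_{i,j}=1$ if $\tail(y_j)\le i<\head(y_j)$ and $M_{i,j}=0$ otherwise. Up to the order of its columns, $M$ is an arbitrary column-convex $\{0,1\}$-matrix without zero columns. Recording the flow $f_j$ on each $y_j$ is an integral equivalence from $\F_G(\ba)$ to $\B_{M,\bb}$ \cite[Theorem~2.7]{GHMY}; the flow on $x_i$ is then $b_i-(M\bff)_i$. Put $\beta_j=b_{\tail(y_j)}$.

\begin{lemma}\label{lem:ineq}
If $\ba$ is nonnegative, then $\B_{M,\bb}$ is the set of $\bff\in\RR^d_{\ge0}$ such that
\[
\sum_{k\in\inact(j)}f_k\le\beta_j\qquad\text{for all } j\in[d].
\]
\end{lemma}

\begin{proof}
The $j$-th inequality follows from row $\tail(y_j)$ of $M\bff\le\bb$. Conversely, take a nonzero row $i$ of $M$ and the largest $j$ with $M_{i,j}=1$. Every $k$ with $M_{i,k}=1$ satisfies $k\le j$ and $\head(y_k)>i\ge\tail(y_j)$, so it lies in $\inact(j)$. Since $\beta_j\le b_i$, the $j$-th inequality implies row~$i$.
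\end{proof}

A \emph{total cyclic order} $\gamma$ on a finite set is an arrangement of its elements on a circle. We write $(u,v,w)\in\gamma$ if $v$ lies strictly inside the clockwise arc from $u$ to $w$. A sequence of distinct elements is a \emph{chain} if they appear on the circle in that clockwise order. When the set is $\{0,1,\dots,d\}$, we identify $\gamma=(0,\pi_1,\dots,\pi_d)$ with the permutation $\pi_1\cdots\pi_d$, and we write $\gamma|_j$ for the restriction of $\gamma$ to $\{0,1,\dots,j\}$.

\subsection{Standardization}
We use the following form of a standard fact about $P$-partitions \cite[Section~3.15]{EC1}. Fix a total order $\sqsubset$ on $[d]\cup\{*\}$. For an integer $t\ge0$, let $\Xi_t$ be the set of functions $\xi:[d]\to\{0,1,\dots,t\}$ such that $\xi(j)<t$ whenever $*\sqsubset j$. The \emph{standardization} of $\xi$ is the permutation that lists $[d]$ by increasing value of $\xi$, with ties broken by $\sqsubset$.

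\begin{lemma}\label{lem:std}
Let $\pi$ be a permutation of $[d]$ such that the word $\pi_1\cdots\pi_d\,*$ has $s$ descents with respect to $\sqsubset$. Then
\[
\sum_{t\ge0}\big|\{\xi\in\Xi_t\mid \xi\text{ has standardization }\pi\}\big|\,z^t=\frac{z^s}{(1-z)^{d+1}}.
\]
\end{lemma}

\begin{proof}
A function $\xi:[d]\to\ZZ_{\ge0}$ is counted exactly when the pairs $(\xi(\pi_1),\pi_1),\dots,(\xi(\pi_d),\pi_d)$, $(t,*)$ increase lexicographically. This means that $0\le\xi(\pi_1)\le\dots\le\xi(\pi_d)\le t$, with strict inequality at each of the $s$ descents. There are $\binom{t+d-s}{d}$ such sequences.
\end{proof}

\section{Admissible cyclic orders}\label{sec:admissible}

Throughout this section $G$ is spinal and $\ba$ is nonnegative with $a_1>0$. Thus $1\le\beta_1\le\dots\le\beta_d$, and $\B_{M,\bb}$ has dimension $d$.

\subsection{Captured and free letters}
A \emph{colored permutation} is a pair $(\pi,c)$, where $\pi$ is a permutation of $[d]$ and $c:[d]\to\{0,1,\dots,b_n-1\}$ gives each letter a color. Append the letter $\pi_{d+1}=d+1$ with color $0$, and compare letters first by color and then by value. Following \cite{Ste}, let $\des(\pi,c)$ be the number of $i\in[d]$ for which $\pi_i$ is larger than $\pi_{i+1}$ in this order.

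Let $\gamma(\pi,c)$ be the total cyclic order on $\{0,1,\dots,d\}$ that lists $0$, then the letters of color~$0$, then the letters of color $1$, and so on. Letters of equal color keep their order from $\pi$.

\begin{definition}\label{def:admissible}
Let $(\pi,c)$ be a colored permutation and let $l\in[d]$. We define the following two notions by recursion on $j\in[l]$.
\begin{enumerate}
\item[(a)] The letter $l$ is \emph{free at $j$} if $c(l)<\beta_j$ and no $k\in\inact(j)\setminus\{j\}$ captures $l$.
\item[(b)] For $j<l$, the index $j$ \emph{captures} $l$ if $l$ is free at $j$ and $(j-1,l,j)\in\gamma(\pi,c)$.
\end{enumerate}
We call $(\pi,c)$ \emph{admissible} if every $l\in[d]$ is free at $l$, and we denote the set of admissible colored permutations by $\A^\circ_G(\ba)$.
\end{definition}

For the unit net flow there is only one color, so $(\pi,c)$ is just the total cyclic order $\gamma=(0,\pi_1,\dots,\pi_d)$ and $\des(\pi,c)=\des(\gamma)$. In this case we write $\A^\circ_G$ for the set of \emph{admissible cyclic orders}.

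\begin{example}\label{ex:G1}
Let $G_1$ be the simple spinal graph on eight vertices with non-slack edges
\[
y_1=(1,6),\quad y_2=(2,4),\quad y_3=(3,5),\quad y_4=(5,7),\quad y_5=(6,8).
\]
Its active and inactive sets are as follows.
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
\act(j)&\{0\}&\{0\}&\{0\}&\{0,2,3\}&\{0,1,2,3\}\\
\inact(j)&\{1\}&\{1,2\}&\{1,2,3\}&\{1,4\}&\{4,5\}
\end{array}
\]
An order is admissible when $(0,1,2,3)$ is a chain, $4$ is not between $0$ and $1$, and $4$ does not capture $5$. The last condition says that if $5$ is between $3$ and $4$, then it is also between $0$ and $1$. Grouped by their number of descents, the admissible orders are
\[
12345;\qquad 51234,\ 15234,\ 12534,\ 14523,\ 12453;\qquad 51423,\ 14253,\ 51243.
\]
Corollary~\ref{cor:unit} will give $h^*_{\F_{G_1}}(z)=1+5z+3z^2$.
\end{example}

\subsection{A transfer map for lattice points}
Fix an integer $t\ge0$. A \emph{cell} is a pair of integers $(h,x)$ with either $h=0$ and $0\le x\le t$, or $0<h<b_n$ and $0\le x<t$. We call $h$ its color. For $1\le\beta\le b_n$, exactly $t\beta+1$ cells have color less than $\beta$.

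Arrange the cells clockwise on a circle in lexicographic order. Let $[p,p')$ be the set of cells from $p$ clockwise up to but not including $p'$, with $[p,p)=\varnothing$. Put $p_0=(0,0)$. Given a word $p_1\cdots p_d$ of cells, define for $j=1,\dots,d$
\[
F_j=\{\text{cells of color less than }\beta_j\}\setminus\bigcup_{k\in\inact(j)\setminus\{j\}}C_k,
\qquad C_j=F_j\cap[p_{j-1},p_j).
\]
Note that $F_j$ depends only on $p_1,\dots,p_{j-1}$. We call the word \emph{good} if $p_j\in F_j$ for all $j\in[d]$.

\begin{lemma}\label{lem:transfer}
The map $p_1\cdots p_d\mapsto(|C_1|,\dots,|C_d|)$ is a bijection from the good words to the lattice points of $t\B_{M,\bb}$.
\end{lemma}

\begin{proof}
If $k<k'$ both lie in $\inact(j)$, then $\head(y_k)>\tail(y_j)\ge\tail(y_{k'})$. Hence $k\in\inact(k')$, and $C_k$ is disjoint from $C_{k'}\subseteq F_{k'}$. Moreover, the cells of $C_k$ have color less than $\beta_k\le\beta_j$ for every $k\le j$. It follows that
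\[
|F_j|=t\beta_j+1-\sum_{k\in\inact(j)\setminus\{j\}}|C_k|.
\]
Fix $p_1,\dots,p_{j-1}$ and put $f_k=|C_k|$ for $k<j$. As $p_j$ runs through $F_j$ clockwise from $p_{j-1}$, the number $|C_j|$ takes the values $0,1,\dots,|F_j|-1$, once each. These are exactly the integers $f_j\ge0$ with $\sum_{k\in\inact(j)}f_k\le t\beta_j$. The claim follows from Lemma~\ref{lem:ineq} by induction on $j$.
\end{proof}

We can now prove the main theorem of this section.

\spinalthm

\begin{proof}
Write a word of cells as $p_j=(c(j),\xi(j))$. For a fixed coloring $c$, let $\sqsubset$ compare letters first by color and then by value, with $*=d+1$ of color $0$. The words with coloring $c$ then correspond to the functions $\xi\in\Xi_t$. Let $\pi$ be the standardization of $\xi$. We claim that the word is good if and only if $(\pi,c)$ is admissible.

Read from $0$, the order $\gamma=\gamma(\pi,c)$ lists the indices $j$ by increasing $p_j$, with ties broken by increasing $j$. So for $k<l$, the index $k$ precedes $l$ in this list exactly when $p_k\le p_l$. We deduce that for $1\le j<l$,
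\begin{equation}\label{eq:arc}
p_l\in[p_{j-1},p_j)\quad\Longleftrightarrow\quad(j-1,l,j)\in\gamma.
\end{equation}
Indeed, if $p_{j-1}\le p_j$, then $j-1$ precedes $j$ and both sides say that $p_{j-1}\le p_l<p_j$. Otherwise $j$ precedes $j-1$, and both sides say that $p_l\ge p_{j-1}$ or $p_l<p_j$.

Now fix $l$ and compare the definition of $F_j$ and $C_j$ with Definition~\ref{def:admissible}. By \eqref{eq:arc} and induction on $j\le l$, we have $p_l\in F_j$ if and only if $l$ is free at $j$, and for $j<l$ we have $p_l\in C_j$ if and only if $j$ captures $l$. The case $j=l$ proves the claim.

By Lemma~\ref{lem:transfer}, the lattice points of $t\B_{M,\bb}$ are therefore in bijection with the pairs $(c,\xi)$ for which $(\pi,c)$ is admissible. By Lemma~\ref{lem:std}, each admissible $(\pi,c)$ contributes $z^{\des(\pi,c)}/(1-z)^{d+1}$ to their generating function.
\end{proof}

Taking $\ba=(1,0,\dots,0,-1)$ gives the following.

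\unitcor

\begin{example}
The complete graph on four vertices with $\ba=(1,1,1,-3)$ gives a Tesler polytope. Here $\inact(j)=[j]$ and $(\beta_1,\beta_2,\beta_3)=(1,1,2)$. With a bar marking color $1$, the admissible colored permutations are $123$, $\bar312$, $1\bar32$, and $12\bar3$. The $h^*$-polynomial is $1+3z$.
\end{example}

\begin{example}
The Pitman--Stanley polytope has $d=n$ and $y_j=(j,n+1)$. A colored permutation is admissible exactly when $\gamma(\pi,c)=(0,1,\dots,n)$ and $c(j)<b_j$ for all $j$. It is then determined by the word $c(\pi_1)\cdots c(\pi_n)$, which is a $\bb$-parking function with values starting at $0$. The statistic counts the descents of this word followed by $0$. Compare \cite[Theorem~1.3]{AFM}.
\end{example}

\subsection{Admissible cyclic orders of non-nested graphs}
A spinal graph is \emph{non-nested} if no two of its non-slack edges $(i,j)$ and $(k,l)$ satisfy $i<k<l<j$. In this case the heads of $y_1,\dots,y_d$ weakly increase. Hence $\inact(j)=\{m_j+1,\dots,j\}$, where $m_j=\max\act(j)$ weakly increases with $j$.

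\begin{proposition}\label{prop:nonnested}
Let $G$ be non-nested. Then $\gamma\in\A^\circ_G$ if and only if $(m_j,m_j+1,\dots,j)$ is a chain of $\gamma$ for every $j\in[d]$.
\end{proposition}

\begin{proof}
Assume that $(m_k,\dots,k)$ is a chain for all $k<j$. By induction it suffices to show that $j$ is free at $j$ if and only if $(m_j,\dots,j)$ is a chain.

Suppose that $(k-1,j,k)\in\gamma$ for some $k<j$. Since $(m_k,\dots,k)$ is a chain, $j$ lies in none of the arcs from $k'-1$ to $k'$ with $m_k<k'<k$. Thus $j$ is free at $k$, and $k$ captures $j$. It follows that $j$ is free at $j$ exactly when it avoids the arcs from $k-1$ to $k$ for $m_j<k<j$. Since $(m_j,\dots,j-1)$ is a chain, this says that $(m_j,\dots,j)$ is a chain.
\end{proof}

These are the chains of \cite[Proposition~5.8]{GHMY}. Thus Corollary~\ref{cor:unit} contains \cite[Theorem~7.4]{GHMY} and the $h^*$-formula of \cite{AJR}.

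\section{Flow polytopes of arbitrary acyclic graphs}\label{sec:general}

In this section $G$ and $\ba$ satisfy the assumptions of Theorem~\ref{thm:general}. The proof of Lemma~\ref{lem:transfer} relied on having one more free cell than there are units of available flow. Without a spine there is no single path to carry this extra cell, so we recover it at each vertex from the way ties are broken. As in \cite{DKK,GHY}, we divide the flow among the outgoing edges one vertex at a time, and as in \cite{GHY} we represent the net flow by half-edges.

\subsection{Routed colored permutations}
At each vertex $i\le n$ choose one outgoing edge $x_i$ to be slack. Number the other edges $y_1,\dots,y_d$ so that their tails weakly increase. Attach $a_i$ incoming half-edges to each vertex $i\le n$. Their set $K=\{\kappa_0,\dots,\kappa_{b_n-1}\}$ will be our set of colors. From now on the edges entering a vertex include its half-edges, so every vertex $i\le n$ has at least one.

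\begin{definition}\label{def:order}
We build a total order $\prec$ on the set $K\cup[d]$ of \emph{labels}, and we assign a label $\tp(e)$ to each edge and half-edge $e$. Start with any order on $K$, and set $\tp(\kappa)=\kappa$ for $\kappa\in K$. Then do the following for $i=1,\dots,n$.
\begin{enumerate}
\item Let $\tp(i)$ be the $\prec$-largest of the labels $\tp(e)$ with $e$ entering $i$.
\item For each $y_j$ leaving $i$, in increasing order of $j$, insert $j$ immediately below $\tp(i)$ in $\prec$ and set $\tp(y_j)=j$.
\item Set $\tp(x_i)=\tp(i)$.
\end{enumerate}
\end{definition}

The edges with a given top form a directed path. In particular, the edges entering a vertex have distinct tops.

Let $\epsilon(s)=2^{-r}$ when $s$ is the $r$-th largest label. Given a coloring $c:[d]\to K$, define the \emph{weight} of a letter by $\wt(j)=\epsilon(j)-\epsilon(c(j))$. The weights are distinct and nonzero. For a permutation $\pi$ of $[d]$, let $\des_\prec(\pi,c)$ be the number of descents of the sequence
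\[
\wt(\pi_1),\ \dots,\ \wt(\pi_d),\ 0.
\]
For the unit net flow the only color is the largest label, so $\des_\prec$ counts the ordinary descents of $\pi$ with respect to $\prec$.

Let $\widetilde\gamma(\pi,c)$ be the total cyclic order on $K\cup[d]$ that lists the letters of color $\kappa_0$, then $\kappa_0$, then the letters of color $\kappa_1$, then $\kappa_1$, and so on. Letters of equal color keep their order from~$\pi$.

\begin{definition}\label{def:routed}
The \emph{route} of a letter $l$ is the path that starts with the half-edge $c(l)$ and continues as follows. From a vertex $i\le n$ it takes the edge $y_j$ leaving $i$ with the smallest $j\le l$ such that
\[
j=l\qquad\text{or}\qquad(\tp(i),l,j)\in\widetilde\gamma(\pi,c).
\]
If there is no such $j$, it takes $x_i$. We call $(\pi,c)$ \emph{routed} if the route of $l$ contains $y_l$ for every $l\in[d]$, and we denote the set of routed colored permutations by $\mathcal{R}_G(\ba)$.
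\end{definition}

\begin{example}
Let $G$ have edges $x_1=(1,3)$, $x_2=(2,4)$, $x_3=(3,4)$, two copies $y_1,y_2$ of $(1,2)$, and $y_3=(2,4)$. This graph is not spinal. For the unit net flow we get $1\prec3\prec2\prec\kappa_0$. A permutation is routed when $1$ and $3$ both precede $2$. The routed permutations $132$ and $312$ give $1+z$, which is the $h^*$-polynomial of the square pyramid $\F_G$.
\end{example}

\subsection{Placements on a circle}
Fix an integer $t\ge0$ and consider the circle $\RR/b_n(t+1)\ZZ$, with its positive direction called clockwise. To the color $\kappa_h$ assign the point and the arc
\[
q_{\kappa_h}=h(t+1)+t+\epsilon(\kappa_h),\qquad X(\kappa_h)=\big[\,h(t+1),\,q_{\kappa_h}\big).
\]
A \emph{placement} is a sequence $(q_1,\dots,q_d)$ of points of $\bigcup_\kappa X(\kappa)$ with $q_j\in\ZZ+\epsilon(j)$.

A placement determines a set $X(e)$ for every edge $e$, by the following steps for $i=1,\dots,n$. Let $R$ be the union of the sets $X(e)$ with $e$ entering $i$. For each $y_j$ leaving $i$, in increasing order of $j$, put
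\[
F_j=R,\qquad X(y_j)=R\cap[\,q_{\tp(i)},q_j),
\]
and remove $X(y_j)$ from $R$. Finally put $X(x_i)=R$.

Each point travels along a single path of $G$, so the sets entering a vertex are disjoint. Also, $F_j$ depends only on $q_1,\dots,q_{j-1}$. We call the placement \emph{good} if $q_j\in F_j$ for all $j\in[d]$.

\begin{lemma}\label{lem:placement}
The good placements are in bijection with the integer points of $\F_G(t\ba)$.
\end{lemma}

\begin{proof}
We choose $q_1,q_2,\dots$ in turn, regarding the points $q_\kappa$ as chosen from the start. Call a finite union $X$ of half-open arcs $[u,v)$ a \emph{parcel of size $f$ with top $r$} if
\begin{enumerate}
\item[(P1)] $X$ contains all points slightly before $q_r$ and no point slightly after $q_r$;
\item[(P2)] every other boundary point of $X$ is an integer or an already chosen $q_s$ with $s\prec r$;
\item[(P3)] $X$ contains exactly $f$ points of $\ZZ+\theta$ whenever $\epsilon(r)<\theta<1$.
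\end{enumerate}
Each $X(\kappa)$ is a parcel of size $t$ with top $\kappa$. We check that both operations in the construction preserve parcels.

\smallskip
\emph{Merging.} Consider disjoint parcels with distinct tops, and let $r$ be the largest top. Distinct labels $s$ give points $q_s$ with distinct nonzero fractional parts, so $q_r$ is a boundary point of only one of the parcels. Each of the others is disjoint from that one, and hence misses a neighborhood of $q_r$. So the union is a parcel with top $r$, and its size is the sum of the sizes.

\smallskip
\emph{Splitting.} Suppose that $F_j$ is a parcel of size $f$ with top $r=\tp(\tail(y_j))$. The label $j$ was inserted immediately below $r$ in $K\cup[j-1]$. By (P2), the only boundary point of $F_j$ with fractional part at least $\epsilon(j)$ is therefore $q_r$.

Consider the arcs $J_k=[k+\epsilon(j),k+1)$ for integers $k$, and let $J_{k_0}$ contain $q_r$. Then $F_j\cap J_{k_0}=[k_0+\epsilon(j),q_r)$, and every other $J_k$ is contained in $F_j$ or disjoint from it. By (P3), exactly $f$ of them are contained in $F_j$; call these \emph{full}. So there are $f+1$ choices for $q_j\in F_j$, namely the initial points of the full arcs and of $J_{k_0}$. Clockwise from $q_r$, the initial point of $J_{k_0}$ comes last.

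Let $q_j$ be the $(g+1)$-st choice in this order, where $0\le g\le f$. Then $X(y_j)$ contains the first $g$ full arcs and meets no other $J_k$. The point $q_j$ is interior to $F_j$, so $X(y_j)$ satisfies (P1) at $q_j$. The point $q_r$ is not a boundary point of $X(y_j)$, because $F_j$ has no points slightly after it and $[q_r,q_j)$ has none slightly before it. The remaining boundary points of $X(y_j)$ are boundary points of $F_j$, with fractional part less than $\epsilon(j)$. Thus $X(y_j)$ is a parcel of size $g$ with top $j$. The set $F_j\setminus X(y_j)$ still satisfies (P1) at $q_r$, contains $f-g$ full arcs, and has only one new boundary point $q_j$, where $j\prec r$. So it is a parcel of size $f-g$ with top $r$.

\smallskip
By induction, in a good placement every $X(e)$ is a parcel with top $\tp(e)$, and the sizes form an integer flow with net flow $t\ba$. At step $j$, the choices of $q_j\in F_j$ correspond bijectively to the integers between $0$ and the amount of flow not yet sent out of $\tail(y_j)$. Every integer flow arises from exactly one sequence of such choices.
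\end{proof}

\generalthm

\begin{proof}
Write the points of a placement as $q_j=h(t+1)+\xi(j)+\epsilon(j)$, where $q_j\in X(\kappa_h)$, and put $c(j)=\kappa_h$. The conditions on the integer $\xi(j)$ are that $0\le\xi(j)\le t$, and that $\xi(j)<t$ if $\wt(j)>0$. For a fixed $c$, order $[d]\cup\{*\}$ by weight, with $\wt(*)=0$. The placements with coloring $c$ then correspond to the functions $\xi\in\Xi_t$.

Let $\pi$ be the standardization of $\xi$. Letters of the same color appear in $\pi$ in increasing order of $\xi(j)+\epsilon(j)$. Hence the clockwise order of the points $q_s$, for $s\in K\cup[d]$, is $\widetilde\gamma(\pi,c)$. For $j<l$ and $i=\tail(y_j)$, we thus have $q_l\in[q_{\tp(i)},q_j)$ if and only if $(\tp(i),l,j)\in\widetilde\gamma(\pi,c)$. So until $F_l$ is defined, the point $q_l$ travels along the route of $l$, and $q_l\in F_l$ if and only if that route contains $y_l$. The placement is therefore good exactly when $(\pi,c)$ is routed.

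Lemmas~\ref{lem:placement} and~\ref{lem:std} now show that the Ehrhart series of $\F_G(\ba)$ is
\[
\frac{1}{(1-z)^{d+1}}\sum_{(\pi,c)\in\mathcal{R}_G(\ba)}z^{\des_\prec(\pi,c)}.
\]
The series is nonzero, so the sum is positive at $z=1$ and the pole at $1$ has order $d+1$. Hence $\dim\F_G(\ba)=d$, and the sum is the $h^*$-polynomial.
\end{proof}

By reversing all edges, Theorem~\ref{thm:general} also covers the net flows with a single positive entry.

\section{Upper and lower \texorpdfstring{$G$}{G}-cyclic orders}\label{sec:counter}

We return to spinal graphs with the unit net flow, and we disprove \eqref{eq:conj}.

\subsection{Descents and extreme coefficients}

\begin{definition}[{\cite[Definitions~4.4, 4.5, and 4.7]{GHMY}}]
For a total cyclic order $\gamma$ on $\{0,1,\dots,d\}$, let $s_j=\skipstat(j)$ be the number of $k\in\act(j)$ with $(j-1,k,j)\in\gamma$. The order $\gamma$ is a \emph{$G$-cyclic order} if
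\begin{equation}\label{eq:skip}
\sum_{k\in\inact(j)}s_k<|\act(j)|\qquad\text{for all }j\in[d].
\end{equation}
A $G$-cyclic order is \emph{upper} if the successor of $j$ in $\gamma|_j$ lies in $\act(j)$ for all $j\in[d]$. It is \emph{lower} if the predecessor of $j$ in $\gamma|_j$ lies in $\act(j)\cup\{j-1\}$ for all $j\in[d]$.\footnote{These definitions reproduce the polynomials in \cite[Example~7.7]{GHMY}. The labels of the two orders drawn in Figure~5 of the first arXiv version of that paper appear to be interchanged.}
\end{definition}

We build $\gamma$ by inserting $1,2,\dots,d$ in turn.

\begin{lemma}\label{lem:insert}
Inserting $j$ between an element $u$ and its successor $v$ in $\gamma|_{j-1}$ adds one descent if $u<v$, and none otherwise. In an upper or lower $G$-cyclic order with $s_j=0$, the element $j$ is inserted immediately after $j-1$, and so it adds no descent.
\end{lemma}

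\begin{proof}
The first claim holds because $j$ is the largest element. For the second we may assume $j\ge2$. In a lower order, a predecessor of $j$ other than $j-1$ would be counted by $s_j$. In an upper order, the successor of $j-1$ in $\gamma|_{j-1}$ lies in $\act(j-1)\subseteq\act(j)$, and it is counted by $s_j$ unless $j$ immediately follows $j-1$.
\end{proof}

We use two standard facts about a $d$-dimensional integral polytope \cite[Chapters~3 and~4]{BR}. The linear coefficient of its $h^*$-polynomial is its number of lattice points minus $d+1$. If its $t$-th dilate is the first one with interior lattice points, then the $h^*$-polynomial has degree $d+1-t$ and its leading coefficient counts those points. Let $\omega$ be the largest row sum of $M$. For $\B_{M,\one}$ we have $t=\omega+1$, so the leading term of $h^*_{\F_G}(z)$ is
\begin{equation}\label{eq:lead}
\big|\{\bff\in\ZZ^d_{\ge1}\mid M\bff\le\omega\one\}\big|\cdot z^{d-\omega}.
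\end{equation}

By \cite[Theorem~4.8]{GHMY}, the three polynomials in \eqref{eq:conj} have the same value at $z=1$. For two of them, $P\lhd Q$ therefore implies $\deg P\ge\deg Q$. If the degrees are equal, it implies that the leading coefficient of $P$ is at least that of $Q$.

\subsection{The lower bound}

\begin{proposition}\label{prop:G1}
The graph $G_1$ of Example~\ref{ex:G1} has $P^\downarrow_{G_1}(z)=1+6z+2z^2$, which is not dominated by $h^*_{\F_{G_1}}(z)=1+5z+3z^2$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:skip} says that $s_1=s_2=s_3=0$, $s_4\le2$, and $s_4+s_5\le3$. The skips determine $\gamma$, except that for $s_4=1$ the element $4$ may be inserted before or after $1$. So the following table lists all $G_1$-cyclic orders.
\[
\begin{array}{c|ccccccccc}
s_4s_5&00&01&02&03&10&11&12&20&21\\ \hline
\text{lower}&12345&51234&15234&12534&45123&41523&41253&12453&12435\\
\text{upper}&12345&51234&15234&12534&14523&14253&14235&12453&12435
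\end{array}
\]
Counting descents in the row of lower orders gives the claim.
\end{proof}

\begin{remark}
Only two columns of the table contain an order with two descents. Hence no choice of one $G_1$-cyclic order for each vector of skips has descent polynomial $h^*_{\F_{G_1}}$. Admissible orders escape this obstruction because they need not be $G$-cyclic orders, as $51423$ shows.
\end{remark}

\begin{remark}
The lower bound also fails for a graph that is non-redundant in the sense of \cite{GHMY}, that is, one for which no row of $M$ has its support inside that of another. Take the non-slack edges $(1,2)$, $(1,4)$, $(2,3)$, $(2,3)$, $(3,5)$, $(4,5)$ on five vertices. There are $20$ paths from $1$ to $5$, so the linear coefficient of $h^*$ is $13$. However, the following $14$ lower orders have one descent each:
\begin{gather*}
612345,\ 162345,\ 126345,\ 123645,\ 561234,\ 156234,\ 123564,\\
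123546,\ 345612,\ 345126,\ 456123,\ 451236,\ 412356,\ 461235.
\end{gather*}
\end{remark}

The lower orders can even give the wrong degree.

\begin{proposition}\label{prop:G2}
Let $G_2$ be the spinal graph on six vertices with non-slack edges
\[
(1,5),\ (2,3),\ (2,4),\ (3,5),\ (4,6),\ (5,6),\ (5,6).
\]
Then $\deg P^\downarrow_{G_2}<4=\deg h^*_{\F_{G_2}}=\deg P^\uparrow_{G_2}$.
\end{proposition}

\begin{proof}
We have $d=7$ and $\omega=3$, so $\deg h^*_{\F_{G_2}}=4$ by \eqref{eq:lead}. The active sets are $\act(j)=\{0\}$ for $j\le3$, $\act(4)=\{0,2\}$, $\act(5)=\{0,2,3\}$, and $\act(6)=\act(7)=\{0,1,2,3,4\}$. Condition \eqref{eq:skip} reads
\[
s_1=s_2=s_3=0,\qquad s_4\le1,\qquad s_4+s_5\le2,\qquad s_5+s_6+s_7\le4.
\]
By Lemma~\ref{lem:insert}, an upper or lower order has at most four descents. The upper order $6174253$, with $(s_4,s_5,s_6,s_7)=(1,1,2,1)$, has four.

Suppose that a lower order has four descents. Then each of $4,5,6,7$ adds a descent, so $s_4,\dots,s_7\ge1$. This forces $s_4=s_5=1$ and $s_6+s_7\le3$, and $\gamma|_5=(0,4,1,2,5,3)$. The elements $6$ and $7$ are then inserted immediately after two distinct members of $\{3,0,4\}$. Of these three, only $0$ is smaller than its successor, which is a contradiction.
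\end{proof}

\subsection{The upper bound}
For $N\ge2$, let $H_N$ be the spinal graph on six vertices with the following $2N+8$ non-slack edges. The second row names their indices, which increase from left to right.
\[
\begin{array}{c|cccccc}
\text{edge}&(1,2)&(1,3)&(2,4)&(3,6)&(4,5)&(5,6)\\ \hline
\text{indices of its copies}&u_1,\dots,u_N&v_1,\dots,v_5&w_1,\dots,w_N&C&D&E
\end{array}
\]
This graph is non-redundant, and its only nested pair is $y_C,y_D$.

\begin{proposition}\label{prop:HN}
The polynomials $h^*_{\F_{H_N}}$ and $P^\uparrow_{H_N}$ both have degree $N+3$. Their leading coefficients are
\[
\sum_{a=1}^5(N+5-a)^2\qquad\text{and}\qquad N-5+\sum_{a=1}^5(N+5-a)^2,
\]
respectively. In particular, $h^*_{\F_{H_N}}\lhd P^\uparrow_{H_N}$ fails for every $N\ge6$.
\end{proposition}

\begin{proof}
Here $\omega=N+5$. In \eqref{eq:lead}, the first two rows of $M$ force all coordinates other than $f_C,f_D,f_E$ to equal $1$. The other rows say that $f_C\le5$ and $f_D,f_E\le N+5-f_C$. This gives the leading term of $h^*_{\F_{H_N}}$.

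Now consider an upper order. The $u_i$ and $v_i$ have skip $0$, so after their insertion the order is $(0,u_1,\dots,u_N,v_1,\dots,v_5)$. There are thus at most $N+3$ descents, and we count the orders in which each of the remaining $N+3$ insertions adds one. All of these insertions must have positive skip.

Call an element \emph{fresh} if its current predecessor is smaller than it. Inserting $j$ immediately before an element adds a descent exactly when that element is fresh. Afterwards $j$ is fresh, that element is not, and nothing else changes.

\smallskip
\emph{Inserting the $w_i$ and $C$.} By \eqref{eq:skip} the skips of $w_1,\dots,w_N$ sum to at most $N$, so all of them equal $1$. The order becomes
\[
(0,w_1,u_1,w_2,u_2,\dots,w_N,u_N,v_1,\dots,v_5),
\]
and its fresh elements are the $v_i$ and the $w_i$. Next, \eqref{eq:skip} gives $N+s_C<N+6$. So $a=s_C$ lies in $\{1,\dots,5\}$, and $C$ is inserted immediately before $v_a$.

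\smallskip
\emph{Inserting $D$.} Give the elements
\[
v_1,\dots,v_5,\ 0,\ w_1,\ u_1,\ w_2,\ \dots,\ u_{N-1},\ w_N
\]
the positions $1,2,\dots,2N+5$. The positions that are not fresh are $a$ and the even numbers from $6$ on. We have $\inact(D)=\{C,D\}$. By \eqref{eq:skip}, the element $D$ may be inserted before any active element except the last $a$ of them clockwise from $C$, which are $u_N,v_1,\dots,v_{a-1}$. So $D$ adds a descent exactly when it is inserted before the element in a position
\[
x\in\{a+1,\dots,5\}\cup\{7,9,\dots,2N+5\}.
\]
There are $N+5-a$ such positions.

\smallskip
\emph{Inserting $E$.} We have $\inact(E)=\{C,E\}$. The fresh active elements are now $D$ and all but two of the $v_i$ and $w_i$, so there are $N+4$ of them. By \eqref{eq:skip}, the element $E$ may be inserted before any active element except the last $a$ of them clockwise from $D$. These are $D$ itself and the elements in positions $x-a+1,\dots,x-1$. Let $\sigma(a,x)$ be the number of those $a-1$ positions that are not fresh. Then $a-\sigma(a,x)$ fresh elements are excluded, and the number of ways for $E$ to add a descent is
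\[
N+4-a+\sigma(a,x)=(N+5-a)+\big(\sigma(a,x)-1\big).
\]
The values of $\sigma(a,x)$ are as follows.
\[
\begin{array}{c|ccccccc|c}
a\backslash x&2&3&4&5&7&9&11,13,\dots,2N+5&\sum_x(\sigma(a,x)-1)\\ \hline
1&0&0&0&0&0&0&0&-N-4\\
2& &1&0&0&1&1&1&-2\\
3& & &1&1&1&1&1&0\\
4& & & &1&2&2&2&N\\
5& & & & &2&3&2&N+1
\end{array}
\]
The last column sums to $N-5$. Summing over $a$ and $x$ gives the stated leading coefficient of $P^\uparrow_{H_N}$.
\end{proof}

For $N=6$, the two leading coefficients are $330$ and $331$.

\counterthm

\begin{proof}
The three relations fail for $G_1$, $G_2$, and $H_6$ respectively, by Propositions~\ref{prop:G1}, \ref{prop:G2}, and~\ref{prop:HN}. The graph $G_1$ is simple and has eight vertices.

Any spinal graph can be made simple as follows. Replace each vertex by a path of slack edges. This path has first one vertex for the head of each incoming non-slack edge, then one vertex for the tail of each outgoing non-slack edge in increasing order of index, and then one more vertex. The result is a simple spinal graph with the same numbering of the non-slack edges and the same sets $\act(j)$. These sets determine the upper and lower orders, and by Lemma~\ref{lem:ineq} they determine $\B_{M,\one}$. So all three polynomials are unchanged.
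\end{proof}

According to the computation reported in \cite{GHMY}, no simple counterexample to \eqref{eq:conj} has fewer vertices than $G_1$.

\section{Open questions and further work}\label{sec:further}

\subsection{Several sources and several sinks}
Lemmas~\ref{lem:transfer} and~\ref{lem:placement} use the fact that any way of dividing the flow at the first few vertices extends to the whole graph. This can fail when there is a second sink, and our method then gives no formula. The remaining case includes the Birkhoff polytopes, which are flow polytopes of complete bipartite graphs. The triangulations of \cite{Ber} may be a starting point.

\begin{question}
Is there a descent formula for $h^*_{\F_G(\ba)}$ when $\ba$ has several positive and several negative entries?
\end{question}

\subsection{Dominance for special graphs}
By Proposition~\ref{prop:HN}, a single nested pair of edges is enough to break \eqref{eq:conj}. On the other hand, \eqref{eq:conj} holds for the complete graphs with at most seven vertices \cite{GHMY}.

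\begin{question}
For which spinal graphs does \eqref{eq:conj} hold? Does it hold for all complete graphs?
\end{question}

\end{document}
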